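# Sharp Rates of Identifiability in Latent Variable Models with Flexible Latent Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

When the latent distribution of a binary latent variable model is unknown, distinct parameters can produce the same law for the $p$ responses. Cui and Xu (2026) bounded this ambiguity by $C\exp\{-c(\log p)^2\}$. We determine its size. For the logistic link, their order is attained in the worst case. We find the exact constant $c$ for one latent dimension and locate it within a factor of four in general. This worst case is caused entirely by the standardization of the latent mean and covariance. Up to an affine change of the latent variable, the parameters are identified to within $e^{-cp}$, for every analytic link with positive derivative and without sub-Gaussian tails, and the exponential order is optimal. Finally, for the logistic link with $d$ latent dimensions and almost every sequence of loadings, the ambiguity in the original metric is $\exp\{-2^{p/d+o(p)}\}$.

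## 1 Introduction

Item response models, latent class models and binary decoders all treat a response vector $X\in\{0,1\}^p$ as conditionally independent given a latent vector $Z\in\mathbb R^d$, with

$$
\mathbb P(X_j=1\mid Z=z)=f\{\eta_j(z)\},\qquad \eta_j(z)=\beta_j+\alpha_j^\top z,\qquad j=1,\dots,p. \tag{1}
$$

The link $f$ is known. The parameter $\theta=(A,\beta)$, where $A$ has rows $\alpha_j^\top$, and the law $G$ of $Z$ are unknown. Write $P_{\theta,G}$ for the law of $X$.

Cui and Xu (2026) showed that $\theta$ is almost nowhere exactly identifiable. They also showed that two parameters with the same response law differ by at most $C\exp\{-c(\log p)^2\}$. They gave no lower bound, and their computations found far smaller ambiguities, about $10^{-34}$ at $p=6$. This leaves two questions.

> **(Q1)** *What is the worst-case rate, and what causes it?*
>
> **(Q2)** *What is the rate at a typical parameter?*

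For the logistic link, our answers are as follows. Here $M$ bounds the parameters and $\nu$ is the sub-Gaussian exponent of $G$. Every entry is both an upper and a lower bound.

| Setting | Ambiguity |
|---|---|
| Worst case, up to affine maps (Theorem 1) | $\exp\{-\Theta(p)\}$ |
| Worst case, any $d$ (Theorem 2) | $\exp\{-\Theta((\log p)^2)\}$ |
| Worst case, $d=1$ (Theorem 2) | $\exp\{-(4\nu/M^2+o(1))(\log p)^2\}$ |
| Almost all loadings, any $d$ (Theorem 3) | $\exp\{-2^{p/d+o(p)}\}$ |

Theorems 1 and 2 also cover other links. These include the probit link, which the earlier theorem excludes and for which the worst-case rate turns out to be only polynomial.

### 1.1 Related Work

The closest work is Cui and Xu (2026), which quantifies the asymptotic identifiability studied by Douglas (2001) and He (2024). We take three ideas from it: conditioning on a block of responses, using well-conditioned reference items, and closing the argument with a self-bounding inequality.

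Exponentially narrow bounds and exponentially small biases are known for average effects in panel models (Chernozhukov et al., 2013; Davezies et al., 2021; Beyhum et al., 2026). Those results concern functionals of the latent law when the response model is known or has a fixed number of unknown parameters. Here all $p(d+1)$ parameters are unknown. The statistic behind Theorem 1 is orthogonalized in the spirit of Bonhomme et al. (2024).

Several tools come from elsewhere.

- The duality between moment matching and polynomial approximation is used as in Lepski et al. (1999) and Wu and Yang (2016).
- Maximal-volume bases are the barycentric spanners of Awerbuch and Kleinberg (2008).
- The representation of logistic response probabilities as moments of a reweighted latent law goes back to Cressie and Holland (1983).
- Exponential density of random subset sums is due to Lueker (1998); see Becchetti et al. (2022) for several dimensions. We prove the version with the sharp exponent that we need.
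- One limiting argument follows Hyers (1941).

### 1.2 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm and $A_I$ for the rows of $A$ indexed by $I$. The dimension $d$ is fixed. Positive constants $c,C$ may change from line to line. They depend only on the constants in the assumptions and on any fixed $\epsilon>0$ in use.

## 2 Problem Setup

Latent laws are standardized by $\mathbb E Z=0$ and $\operatorname{Cov}(Z)=I_d$. We use two discrepancies:

$$
D_p(\theta,\tilde\theta)=\max_j|\beta_j-\tilde\beta_j|+\max_{i,j}|\alpha_i^\top\alpha_j-\tilde\alpha_i^\top\tilde\alpha_j|,
$$

$$
\bar D_p(\theta,\tilde\theta)=\inf_{H,\mu}\max_j\big\{\|\tilde\alpha_j-H^\top\alpha_j\|+|\tilde\beta_j-\beta_j-\alpha_j^\top\mu|\big\}.
$$

The first is that of Cui and Xu and ignores rotations of $Z$. The second ignores all affine maps $z\mapsto Hz+\mu$.

**Assumption 1.** The link $f:\mathbb R\to(0,1)$ is analytic, has limits $0$ and $1$, and has a positive bounded derivative. For some $K\ge1$,

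$$
|f^{(k)}(t)|\le k!\,\{K(1+|t|)\}^{k-1}f'(t)\qquad(t\in\mathbb R,\ k\ge2).
$$

Cui and Xu require this bound without the factor $1+|t|$, so all their links are included. Cauchy's estimates for $f'(t+u)/f'(t)=e^{-tu-u^2/2}$ show that the probit link is included too.

**Assumption 2.** The class $\mathcal M_p$ consists of all pairs $(\theta,G)$ with $G$ standardized and

1. $\|\alpha_j\|\le M$ and $|\beta_j|\le M$ for all $j$;
2. $\lambda_{\min}(A^\top A/p)\ge\kappa>0$;
3. $\mathbb E_G\exp(\nu\|Z\|^2)\le L$, where $\nu>0$.

These are the conditions of Cui and Xu. The class is empty unless $\kappa\le M^2/d$ and $L\ge e^{\nu d}$. For lower bounds we assume

$$
\kappa<M^2/d,\qquad L>e^{\nu d}. \tag{2}
$$

Two pairs are *equivalent* if they give the same law of $X$. Define

$$
\omega_p(\theta)=\sup\{D_p(\theta,\tilde\theta):(\theta,G),(\tilde\theta,\tilde G)\in\mathcal M_p\text{ are equivalent for some }G,\tilde G\},
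$$

and let $\omega_p=\sup_\theta\omega_p(\theta)$. Define $\bar\omega_p$ in the same way from $\bar D_p$.

## 3 Main Results

### 3.1 Identifiability up to Affine Maps

**Theorem 1 (Exponential identifiability).**

(i) *Let $f:\mathbb R\to(0,1)$ be any analytic function with $f'>0$. Replace Assumption 2(3) by the weaker requirement that $\|Z\|^2$ be uniformly integrable over the class. Then $\bar\omega_p\le Ce^{-cp}$.*

(ii) *For the logistic link, under Assumption 2 and (2), $\bar\omega_p\ge e^{-Cp}$ for all large $p$.*

A bound on any moment of order greater than two is enough for part (i). The theorem leaves only the location and scale of $Z$ undetermined. These are fixed by moments, which depend on tails that the responses cannot resolve.

### 3.2 The Worst-Case Rate

Let $J(t)=f'(t)^2/[f(t)\{1-f(t)\}]$ be the Fisher information of one response.

**Theorem 2 (Worst-case ambiguity).** *Suppose Assumptions 1 and 2 hold. Let $\lambda>0$, $b\in[1,2]$ and $R_p=M^{-1}(\lambda^{-1}\log p)^{1/b}$.*

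(i) *If $\log\{1/J(t)\}\le(\lambda+o(1))|t|^b$ as $|t|\to\infty$, then*

$$
\log(1/\omega_p)\ge(1-o(1))\,\nu R_p^2 .
$$

(ii) *Suppose $\log\{1/f'(t)\}\sim\lambda|t|^b$, which implies the hypothesis of* (i)*, and suppose (2) holds. Then*

$$
\log(1/\omega_p)\le(2^{2/b}+o(1))\,\nu R_p^2,
$$

*with equality when $d=1$.*

(iii) *If the class is restricted to latent laws supported in a fixed ball, then $\omega_p\le Ce^{-cp}$.*

Every link of Cui and Xu satisfies $J(t)\ge ce^{-4K|t|}$. Part (i) therefore contains their theorem, with an explicit constant.

**Example 1 (Logistic link).** Here $b=\lambda=1$, so

$$
\exp\{-(4\nu/M^2+o(1))(\log p)^2\}\le\omega_p\le\exp\{-(\nu/M^2-o(1))(\log p)^2\}.
$$

The left side is the true rate when $d=1$.

**Example 2 (Probit link).** Here $b=2$ and $\lambda=1/2$, so $p^{-4\nu/M^2-o(1)}\le\omega_p\le p^{-2\nu/M^2+o(1)}$. Again the left side is the true rate when $d=1$. Superpolynomial identifiability thus fails for the probit model.

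### 3.3 The Rate for Generic Loadings

The lower bounds above use many identical items. Distinct items carry far more information.

**Theorem 3 (Doubly exponential identifiability).** *Let $f$ be logistic and suppose Assumption 2 and (2) hold. Fix $M'<M$. Let $\alpha_1,\alpha_2,\dots$ be independent draws from a bounded density on $\{\|\alpha\|\le M'\}$ with $\lambda_{\min}(\mathbb E\,\alpha\alpha^\top)>\kappa$. Let the intercepts be arbitrary with $|\beta_j|\le M'$, and let $\theta_p$ consist of the first $p$ items. Then, almost surely,*

$$
\omega_p(\theta_p)=\exp\{-2^{p/d+o(p)}\}.
$$

The upper bound holds simultaneously for all admissible latent laws and all competing parameters, which need not be generic.

**Remark 1.** The response probabilities sample a Laplace transform at the $2^p$ points $A^\top x$. Generically these points have spacing about $2^{-p/d}$, so they determine polynomials of degree about $2^{p/d}$. This is consistent with the computations of Cui and Xu, who used random loadings and saw much slower decay for $d=3$ than for $d=1$.

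### 3.4 Implications

For inference at the root-$n$ scale, the ambiguity should be $o(n^{-1/2})$. For the logistic link this requires $\log p\ge c\sqrt{\log n}$ in the worst case. If the latent scale is instead fixed by assigning the parameters of $d$ well-conditioned anchor items, Theorem 1 shows that $p\ge C\log n$ suffices. For generic loadings, $p\ge(1+\epsilon)\,d\log_2\log n$ suffices. These statements concern identification only, and sampling error must be controlled separately.

## 4 Conclusion

For the logistic link we have determined the order of the exponent in three regimes: modulo affine maps, in the worst case, and at generic loadings. Two matters remain unsettled. For $d\ge2$, the worst-case constant is known only within the factor $2^{2/b}$. Theorem 3 uses the exponential family structure, and we do not know its analogue for other links.

## Appendix A. Preliminaries

Throughout, $p$ is large. Two equivalent pairs are indexed by $r=0,1$, with latent vectors $Z_r$ and predictors $\eta_{rj}$. For a power series $\phi(v)=\sum_a\phi_av^a$, put $\|\phi\|_\sigma=\sum_a|\phi_a|\sigma^{|a|}$. This norm is submultiplicative.

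We use two classical inequalities for a polynomial $Q$ of degree $n$. Markov's inequality says that on an interval of length $l$, $\|Q'\|_\infty\le2n^2\|Q\|_\infty/l$. Bernstein's inequality says that $|Q'(x)|\le n(1-x^2)^{-1/2}\|Q\|_\infty$ on $[-1,1]$.

For $T\ge1$, let $K_T\ge1$ satisfy $|f^{(k)}(t)|\le k!K_T^{k-1}f'(t)$ for $|t|\le T$ and $k\ge2$. Such a constant exists for every analytic $f$ with $f'>0$. Under Assumption 1 we take $K_T=K(1+T)$. Put

$$
J_T=\min_{|t|\le T}J(t),\qquad g_t(u)=\frac{f(t+u)-f(t)}{f'(t)}.
$$

For $|t|\le T$ and complex $|u|\le1/(8K_T)$, the Taylor series gives

$$
|g_t'(u)-1|\le3K_T|u|\le\tfrac12. \tag{A.1}
$$

Hence $f(t)$ and $1-f(t)$ are both at least $f'(t)/(16K_T)$, and so

$$
f(t)\{1-f(t)\}\ge\frac{f'(t)}{32K_T},\qquad f'(t)\ge\frac{J(t)}{32K_T}. \tag{A.2}
$$

The following lemmas are proved in Appendix C. The first three use only Assumption 2(1)–(2), analyticity and $f'>0$.

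**Lemma A.1 (Regular tuples).** *There are $c_0,c_1>0$ such that every set of at least $(1-c_0)p$ items contains a $d$-tuple $I$ with $\sigma_{\min}(A_I)\ge c_1$. Call such a tuple regular. Consequently there are $\lfloor c_0p/(2d)\rfloor$ disjoint regular tuples outside any given $c_0p/2$ items.*

In the next two lemmas, $R\ge1$, $T=M(R+1)+4$ and $\sigma=c_2/K_T$, where $c_2$ is a sufficiently small constant.

**Lemma A.2 (Localization).** *Let $0<\rho\le\sigma$. There is a statistic $\hat z\in\mathbb R^d\cup\{\infty\}$ that uses at most $c_0p/10$ items, avoids any given $c_0p/2$ items, and satisfies, for every $z$,*

$$
\mathbb P\{\|\hat z-z\|>\rho,\ \min(\|\hat z\|,\|z\|)\le R\mid Z=z\}\le C\exp\{-cp(\rho/T)^CJ_T\}.
$$

**Lemma A.3 (Expansion).** *Let $\|z^*\|\le R$ and let $I_1,\dots,I_N$ be disjoint regular tuples. Put*

$$
t_j=\eta_j(z^*),\qquad U_j=\frac{X_j-f(t_j)}{f'(t_j)},\qquad W_s=A_{I_s}^{-1}(U_j)_{j\in I_s}.
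$$

*For each real power series $\phi$ with $\|\phi\|_\sigma<\infty$ there are $k$-linear forms $\Phi_k$, $0\le k<N$, whose coefficients have absolute sum at most $(2/\sigma)^k\|\phi\|_\sigma$, with the following property. The statistic $\Phi=\sum_k\Phi_k(W_1,\dots,W_k)$ satisfies $|\Phi|\le(CK_T^2/J_T)^N\|\phi\|_\sigma$ and*

$$
|\mathbb E(\Phi\mid Z=z^*+v)-\phi(v)|\le(4\|v\|/\sigma)^N\|\phi\|_\sigma\qquad(\|v\|\le\sigma).
$$

*If $\phi(0)=0$ and $\nabla\phi(0)=0$, then $\Phi_0=\Phi_1=0$.*

A set is *$\delta$-dense* in a ball if every point of the ball lies within $\delta$ of it.

**Lemma A.4 (Sampling).** *Let $F$ be analytic and bounded by $B$ on the complex ball of radius $s$ about $u\in\mathbb R^d$, and real on $\mathbb R^d$. Let $\mathcal S\subset\mathbb R^d$ be $\delta$-dense in the corresponding real ball. If $N\ge1$ is an integer with $CN\delta\le s$, then*

$$
|F(u)|+\frac sN\|\nabla F(u)\|\le C\Big(\sup_{v\in\mathcal S,\ \|v-u\|\le s/2}|F(v)|+B2^{-N}\Big).
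$$

**Lemma A.5 (Subset sums).** *Let $\alpha_1,\dots,\alpha_n$ be as in Theorem 3 and let $\epsilon\in(0,1)$. For large $n$, with probability at least $1-e^{-c(\log n)^2}$, the sums $\sum_j(x_j-\frac12)\alpha_j$, $x\in\{0,1\}^n$, are $2^{-(1-\epsilon)n/d}$-dense in the ball of radius $n^{1/4}$ about $0$.*

**Lemma A.6 (Perturbation).** *Let $f$ be logistic and $L>e^{\nu d}$. Let $\theta$ satisfy Assumption 2(1)–(2) with fixed constants $M'<M$ and $\kappa'>\kappa$. Suppose that, for $x,x'\in\{0,1\}^p$, $A^\top x=A^\top x'$ implies $x_1=x_1'$. Suppose also that any values in $[-1,1]$ at the distinct points $A^\top x$ can be interpolated by a polynomial $\Pi$ of degree at most $N$ with $\|\Pi\|_N\le\Lambda$, where $\Lambda\ge1$. Then $\mathcal M_p$ contains equivalent pairs $(\theta,G)$ and $(\tilde\theta,\tilde G)$ with*

$$
\min\{D_p(\theta,\tilde\theta),\bar D_p(\theta,\tilde\theta)\}\ge e^{-Cp}N^{-d}\Lambda^{-1}.
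$$

## Appendix B. Proofs of Main Results

### B.1 Proof of Theorem 1

*Step 0. Conditioning.* Fix a large constant $R$, specified in Step 1, and a small constant $\rho$, specified in Step 2. Until $\rho$ is chosen, constants $C$ do not depend on it.

Apply Lemma A.2 to each model to obtain $\hat z_0$ and $\hat z_1$, with failure probabilities at most $e^{-2c_\rho p}$. Let $B$ be the set of items they use, and let $Y=X_B$. Call $y$ *good* if, for $r=0,1$,

$$
\|\hat z_r(y)\|\le R,\qquad\mathbb P_r(\|Z_r-\hat z_r\|>\rho\mid Y=y)\le e^{-c_\rho p}.
$$

By Chebyshev's and Markov's inequalities, $Y$ is good except with probability $2d/(R-1)^2+o(1)$. For good $y$ define

$$
\xi_r(y)=\mathbb E_r(Z_r\mid Y=y,\ \|Z_r-\hat z_r\|\le\rho),\qquad
\Delta=\max_{y\text{ good}}\max_{j\notin B}|\eta_{0j}(\xi_0(y))-\eta_{1j}(\xi_1(y))|.
$$

For $j\notin B$, the common value $\mathbb E(X_j\mid Y=y)$ equals $f\{\eta_{rj}(\hat z_r)\}+O(\rho)$ for both $r$. Since $f'\ge c$ on $[-T,T]$,

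$$
|\eta_{0j}(\hat z_0)-\eta_{1j}(\hat z_1)|\le C\rho,\qquad\Delta\le C\rho. \tag{B.1}
$$

*Step 1. An affine map.* We claim that the points $\xi_1(y)$ do not all lie in a slab $\{|e^\top z-a|\le1/4\}$ with $\|e\|=1$. Otherwise $|e^\top Z_1-a|\le1/2$ outside an event $F$ of probability $2d/(R-1)^2+o(1)$. Chebyshev's inequality then forces $|a|\le2$, so

$$
1\le\mathbb E(e^\top Z_1-a)^2\le\tfrac14+\mathbb E(2\|Z_1\|^2+8;\,F).
$$

For large $R$ this contradicts uniform integrability.

We can therefore choose good $y_0,\dots,y_d$ such that each $\xi_1(y_k)$ is more than $1/4$ from the affine hull of its predecessors. These points lie in the ball of radius $R+1$. Let $\tau$ be the affine map with $\tau\xi_1(y_k)=\xi_0(y_k)$ for all $k$. For $j\notin B$, the affine function $e_j=\eta_{1j}-\eta_{0j}\circ\tau$ is at most $\Delta$ in absolute value at the $d+1$ points. Hence

$$
|e_j(z)|\le C\Delta(1+\|z\|). \tag{B.2}
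$$

*Step 2. Contraction.* Fix a good $y$ and an item $i\notin B$. Apply Lemma A.3 in model 0, with $z^*=\hat z_0(y)$, with $N=\lfloor\gamma p\rfloor$ tuples outside $B\cup\{i\}$, and with

$$
\phi(v)=\alpha_{0i}^\top v-g_{t_i}(\alpha_{0i}^\top v).
$$

Then $\|\phi\|_\sigma\le C$ and $\Phi_0=\Phi_1=0$. The statistic $h=t_i+U_i+\Phi$ uses no item of $B$ and satisfies $|h|\le C^N$. For $\|z-\hat z_0\|\le\rho$,

$$
\mathbb E_0(h\mid Z_0=z)=\eta_{0i}(z)+O\{(C\rho)^N\}.
$$

Now consider model 1. Let $\|z-\hat z_1\|\le\rho$ and $v=\tau z-z^*$. By (B.1) and (B.2), $|\alpha_{0j}^\top v|\le C\rho$ for every $j\notin B$. A regular tuple then gives $\|v\|\le C\rho$. By (A.1),

$$
\mathbb E_1(U_j\mid Z_1=z)=g_{t_j}\{\alpha_{0j}^\top v+e_j(z)\}=g_{t_j}(\alpha_{0j}^\top v)+e_j(z)+O(\rho\Delta).
$$

Thus each $W_s$ has conditional mean $O(\rho)$, within $O(\Delta)$ of its model-0 mean at $z^*+v$. The conditional mean of $\Phi$ therefore changes by at most

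$$
\sum_{k\ge2}C^kk\rho^{k-1}\Delta\le C\rho\Delta.
$$

Since $t_i+\alpha_{0i}^\top v+e_i(z)=\eta_{1i}(z)$, we obtain

$$
\mathbb E_1(h\mid Z_1=z)=\eta_{1i}(z)+O\{\rho\Delta+(C\rho)^N\}.
$$

The two models give the same value of $\mathbb E(h\mid Y=y)$. Averaging over the two posteriors and maximizing over $y$ and $i$ yields

$$
\Delta\le C\rho\Delta+(C\rho)^N+C^Ne^{-c_\rho p}.
$$

Choose $\rho$ with $C\rho\le1/2$, and then choose $\gamma$ small. This gives $\Delta\le Ce^{-cp}$.

*Step 3. The conditioning items.* Repeat the argument with a block $B'$ disjoint from $B$, obtaining a map $\tau'$. A regular tuple of model 0 outside $B\cup B'$ shows that the coefficients of $\tau-\tau'$ are $O(e^{-cp})$. Hence $\eta_{1j}-\eta_{0j}\circ\tau$ has coefficients $O(e^{-cp})$ for $j\in B$ as well. This proves (i).

We also record that $\tau z=Hz+\mu$ satisfies $\|H\|+\|H^{-1}\|+\|\mu\|\le C$. This follows from Assumption 2(1)–(2) for the two models.

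*Step 4. The lower bound.* Choose $M'<M$ with $M'^2/d>\kappa$. Set all intercepts to zero and give item 1 the loading $M'e_1/2$. Split the other items into $d$ nearly equal groups, giving group $k$ the loading $M'e_k$.

The points $A^\top x$ form a product of $d$ arithmetic progressions, each with $\Theta(p)$ terms, and $A^\top x$ determines $x_1$. For such a progression $(u_l)$ with $n$ terms,

$$
\prod_{l\ne i}|u_i-u_l|\ge c^n\,i!\,(n-1-i)!\ge(cn)^{n-1}.
$$

Tensor-product Lagrange interpolation therefore has degree $N=O(p)$ and $\|\Pi\|_N\le C^p$. Lemma A.6 proves (ii). ∎

### B.2 Proof of Theorem 2

*Step 1. Reduction to two moments.* Take $\tau z=Hz+\mu$ from Theorem 1, with error $Ce^{-c_3p}$, and put $Z'=\tau Z_1$. Since $f'$ is bounded, the response law generated by $\theta_0$ and $Z'$ is within $Cpe^{-c_3p}$ of the common law in total variation.

Write $m_h(z)=\mathbb E_{\theta_0}(h\mid Z=z)$. Suppose that for each $\phi\in\{z_k,\,z_kz_l\}$ there is a statistic $h$ with

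$$
|h|\le e^{c_3p/2},\qquad\sup_z|m_h(z)|\le CR^2,\qquad\sup_{\|z\|\le R}|m_h(z)-\phi(z)|\le\varepsilon. \tag{B.3}
$$

Then $|\mathbb Em_h(Z_0)-\mathbb Em_h(Z')|\le e^{-c_3p/3}$. Also $\mathbb EZ'=\mu$ and $\operatorname{Cov}(Z')=HH^\top$. Hence

$$
\|\mu\|+\|HH^\top-I_d\|\le C\Big\{\varepsilon+e^{-c_3p/3}+\sum_{Z\in\{Z_0,Z'\}}\mathbb E(\|Z\|^2;\|Z\|>R)\Big\}. \tag{B.4}
$$

The right side also bounds $D_p(\theta_0,\theta_1)$, after enlarging $C$.

If $R\to\infty$ and $\varepsilon\to0$, then (B.4) first gives $\mu\to0$ and $\|H\|\to1$, uniformly over the class. Inserting this into (B.4) gives

$$
\omega_p\le C\varepsilon+Ce^{-c_3p/3}+\exp\{-(1-o(1))\nu R^2\}. \tag{B.5}
$$

*Step 2. Parts (i) and (iii).* Apply Lemma A.2 with radius $R+1$ and $\rho=\sigma/8$, and call its failure bound $\pi$. If $\|\hat z\|>R+1$, set $h=0$. Otherwise let $h$ be the statistic of Lemma A.3 for $z^*=\hat z$ and the polynomial $\phi(\hat z+\cdot)$, built from items not used by $\hat z$.

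We have $|h|\le\Lambda:=CR^2(CK_T^2/J_T)^N$. Conditioning on $\hat z$ gives

$$
\sup_z|m_h|\le CR^2+\Lambda\pi,\qquad\sup_{\|z\|\le R}|m_h-\phi|\le CR^22^{-N}+C\Lambda\pi.
$$

For (iii), take a constant $R$ that bounds both $Z_0$ and $Z'$, and take $N=\lfloor\gamma p\rfloor$ with $\gamma$ small. Then (B.3) holds with $\varepsilon=e^{-cp}$, and the tail terms in (B.4) vanish.

For (i), take $R=(1-\epsilon)R_p$ and $N=\lceil(\log p)^3\rceil$. Then $K_T=O(\log p)$ and $J_T\ge p^{-1+\epsilon/2}$. Hence $\pi\le\exp(-p^{\epsilon/3})$ and $\Lambda\le\exp\{C(\log p)^4\}$. So (B.3) holds with $\varepsilon=\exp\{-c(\log p)^3\}$. Apply (B.5) and let $\epsilon\downarrow0$.

*Step 3. The sharp upper bound for $d=1$.* Under the hypothesis of (ii), integration shows that $f(-t)$, $1-f(t)$ and $J(\pm t)$ are all $\exp\{-(\lambda+o(1))t^b\}$ as $t\to\infty$. Let

$$
R=(2-2\epsilon)^{1/b}R_p,\qquad T=M(R+1).
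$$

Then $f'$ and $J$ are at least $p^{-2+\epsilon}$ on $[-T,T]$. We verify (B.3) by making many approximate copies of a single item.

*(a) Copies.* At least $c_0p$ items have $|\alpha_j|\ge c_1$. Put $\delta=\exp\{-(\log p)^3\}$ and $S=(\log p)^4$. For these items, $f\circ\eta_j$ is within $\delta$ of a constant on each of the half-lines $z>S$ and $z<-S$.

Divide $[-S,S]$ into intervals of length about $c/S$. By Assumption 1, on each interval $f\circ\eta_j$ is within $\delta$ of its Taylor polynomial of degree $\lceil S\rceil$. Thus each $f\circ\eta_j$ is uniformly within $\delta$ of an element $v_j$ of one common linear space, of dimension $q\le(\log p)^C$.

Among the $v_j$, choose a basis of their span with maximal volume. By Cramer's rule, every $v_j$ is a combination of this basis with coefficients in $[-1,1]$. Remove the basis items and repeat, for $n=\lfloor p/\{q(\log p)^2\}\rfloor$ rounds in all. Some item $*$ remains.

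Each round gives a linear combination $Y_s$ of the responses removed in that round. The $Y_s$ are conditionally independent given $Z$, and

$$
|Y_s|\le q,\qquad|\mathbb E(Y_s\mid Z=z)-f\{\eta_*(z)\}|\le(q+1)\delta\qquad(z\in\mathbb R).
$$

Let $Q$ be a polynomial of degree at most $n$, with norm $\|Q\|_\infty$ on $[0,1]$. Let $Q^*$ be the symmetric multi-affine function of $n$ variables with $Q^*(x,\dots,x)=Q(x)$. With $\mathsf e_k$ the elementary symmetric polynomials,

$$
Q^*(x+\delta_1,\dots,x+\delta_n)=\sum_{k=0}^n\frac{Q^{(k)}(x)}{k!}\,\frac{\mathsf e_k(\delta_1,\dots,\delta_n)}{\binom nk}.
$$

Markov's inequality gives $\|Q^{(k)}\|_\infty\le(2n^2)^k\|Q\|_\infty$. So $h=Q^*(Y_1,\dots,Y_n)$ satisfies

$$
|h|\le e^{O(n\log p)}\|Q\|_\infty=e^{o(p)}\|Q\|_\infty,\qquad
\sup_z|m_h(z)-Q(f\{\eta_*(z)\})|\le Cn^2q\delta\|Q\|_\infty. \tag{B.6}
$$

*(b) The polynomial.* Write $\phi(z)=\varphi(\eta_*(z))$, where $\varphi$ has degree at most two and bounded coefficients. Let $\psi(\vartheta)$ be $\varphi$ evaluated at $f^{-1}\{\sin^2(\vartheta/2)\}$ after truncating this argument to $[-T-2,T+2]$. Then $\psi$ is even, $2\pi$-periodic and bounded by $CT^2$.

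Suppose $\sin^2(\vartheta_0/2)=f(t)$ with $|t|\le T$. By (A.1) and Rouché's theorem, $f^{-1}$ is analytic on the disc of radius $f'(t)/(16K_T)$ about $f(t)$, with values within $1$ of $t$. For complex $|u|\le s:=p^{-1+\epsilon/4}$,

$$
|\sin^2\{(\vartheta_0+u)/2\}-f(t)|\le2f'(t)J(t)^{-1/2}s+s^2\le3f'(t)p^{-\epsilon/4}.
$$

So $\psi$ extends analytically to the disc of radius $s$ about $\vartheta_0$, with bound $CT^2$. Consequently its Taylor remainder of order $l$ at $\vartheta_0$ is at most $CT^2(2|u|/s)^l$ for every real $u$.

Choose an even kernel $k$ with $|k(u)|\le Ce^{-|u|^{1/2}}$ whose Fourier transform is supported in $[-1,1]$ and equals one near zero. The inverse transform of a Gevrey cutoff has these properties (Hörmander, 1990, Theorem 1.3.5). It has integral one, and all its higher moments vanish.

The convolution of $\psi$ with $nk(n\,\cdot)$ is an even trigonometric polynomial of degree at most $n$. It therefore equals $Q(\sin^2(\vartheta/2))$ for a polynomial $Q$ of degree at most $n$, with $\|Q\|_\infty\le CT^2$. Take $l=\lceil(\log p)^3\rceil$. Since $ns\ge p^{\epsilon/5}$,

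$$
\sup_{|t|\le T}|Q(f(t))-\varphi(t)|\le CT^2\{Cl^2/(ns)\}^l\le\delta.
$$

Together with (B.6), this gives (B.3) with $\varepsilon=\exp\{-c(\log p)^3\}$. Apply (B.5) and let $\epsilon\downarrow0$.

*Step 4. The lower bound for every $d$.* Put $t_p=\{(2+\epsilon)\lambda^{-1}\log p\}^{1/b}$. No polynomial $Q$ of degree at most $p$ is within $1/4$ of $f^{-1}$ on $[f(-t_p),f(0)]$. Indeed, Markov's inequality would give

$$
\tfrac12\le Q(f(1-t_p))-Q(f(-t_p))\le Cp^2t_pf(1-t_p)\to0.
$$

By the Hahn–Banach theorem, there are probability measures $\mu_0,\mu_1$ on $[-t_p,0]$ that give the same integrals to $f,f^2,\dots,f^p$ and whose means differ by at least $1/2$.

Choose $M''<M'<M$ with $M'^2/d>\kappa$, and set $w=\exp(-\nu t_p^2/M''^2)$. Let $V_r$ have law

$$
\tfrac12(1-w)(\delta_{-M'}+\delta_{M'})+w\mu_r .
$$

Its mean is $b_r=o(1)$ and its standard deviation is $a_r=M'+o(1)$. In model $r$, let the first latent coordinate be $(V_r-b_r)/a_r$, and let the others be independent random signs.

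Split the items into $d$ nearly equal groups. Group 1 has loading $a_re_1$ and intercept $b_r$. Group $k\ge2$ has loading $M'e_k$ and intercept zero.

The two models are equivalent, because $f(V_0)$ and $f(V_1)$ share their first $p$ moments. They belong to $\mathcal M_p$, because $\lambda_{\min}(A^\top A/p)\to M'^2/d$ and $\mathbb Ee^{\nu\|Z\|^2}\to e^{\nu d}$. Finally, $D_p\ge|b_0-b_1|\ge w/2$. Let $M''\uparrow M$ and $\epsilon\downarrow0$. ∎

### B.3 Proof of Theorem 3

Fix a small $\epsilon>0$. Let $S_2$ consist of the first $\lfloor\epsilon p\rfloor$ items and $S_1$ of the rest. Put

$$
\delta_1=2^{-(1-3\epsilon)p/d},\qquad\delta_2=2^{-\epsilon p/(2d)},\qquad N=\lfloor2^{(1-4\epsilon)p/d}\rfloor.
$$

By Lemma A.5, a union bound and the Borel–Cantelli lemma, the following holds almost surely for large $p$. For every set $E$ of at most $d+1$ items and for $k=1,2$, the centred subset sums of $S_k\setminus E$ are $\delta_k$-dense in the ball of radius $cp^{1/4}$. In particular, the points $u(x)=A^\top(x-\frac12\mathbf 1)$ are $\delta_1$-dense in any fixed ball.

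*Step 1. Laplace transforms.* Let $\theta_0=\theta_p=(A,\beta)$ and fix a regular tuple $I$. Define an affine map $\tau$ by $\eta_{0j}\circ\tau=\eta_{1j}$ for $j\in I$. It is within $Ce^{-cp}$ of the map in Theorem 1.

Rewrite model 1 in terms of $Z'=\tau Z_1$. Its parameter becomes $(A+\Gamma,\beta+\gamma)$, where the rows $\Gamma_j,\gamma_j$ vanish for $j\in I$ and

$$
D:=\max_j(\|\Gamma_j\|+|\gamma_j|)\le Ce^{-cp}.
$$

The vector $Z'$ is uniformly sub-Gaussian and has $\operatorname{Cov}(Z')\succeq cI_d$. In Steps 1–4, $G_1$ and $\eta_{1j}$ refer to this representation. Define

$$
\mathcal L_r(u)=\int\frac{\exp\{(u+\frac12A^\top\mathbf 1)^\top z\}}{\prod_j(1+e^{\eta_{rj}(z)})}\,dG_r(z),\qquad\ell_r=\log\mathcal L_r .
$$

Each $\mathcal L_r$ is entire, with $|\mathcal L_r(u)|\le e^{C(p^2+\|u\|^2)}$. Equivalence of the models says that

$$
\mathcal L_0(u(x))=e^{\gamma^\top x}\mathcal L_1(u(x)+\Gamma^\top x)\qquad(x\in\{0,1\}^p). \tag{B.7}
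$$

Let $u$ be real with $\|u\|\le p^{1/4}$. The integrand is at most $e^{Cp+\sqrt p\|z\|}$ everywhere, and at least $e^{-Cp}$ on any fixed ball. So $|\ell_r(u)|\le Cp$. The probability measure $\pi_u$ obtained by normalizing the integrand satisfies $\int e^{\sqrt p\|z\|}d\pi_u\le e^{Cp}$.

For complex $\|w\|\le2/p$, Jensen's inequality now gives

$$
|\mathcal L_r(u+w)/\mathcal L_r(u)-1|\le\int e^{2\|z\|/p}d\pi_u-1\le e^{C/\sqrt p}-1.
$$

Thus $\ell_r$ is analytic and bounded by $Cp$ on the complex ball of radius $2/p$ about $u$. Its gradient is at most $p^C$ on the ball of radius $1/p$. The lower bound on the integrand also gives

$$
\nabla^2\ell_1(u)=\operatorname{Cov}_{\pi_u}(Z')\succeq e^{-Cp}I_d. \tag{B.8}
$$

Put $g=\ell_0-\ell_1$, $\zeta(u)=\gamma+\Gamma\nabla\ell_1(u)\in\mathbb R^p$ and $S(\varrho)=\sup_{\|u\|\le\varrho}\|\zeta(u)\|_\infty$. Below, $\varrho$ stays bounded, so $S(\varrho)\le p^CD$. For bounded $u(x)$, (B.7) becomes

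$$
g(u(x))=\int_0^1x^\top\zeta(u(x)+s\Gamma^\top x)\,ds. \tag{B.9}
$$

*Step 2. Near-coincidences.* Write $\mathcal E=S(\varrho+2)+2^{-p^2}D+2^{-N}$. We apply Lemma A.4 twice, with radius $1/p$. First apply it to $g$ and the points $u(x)$, with degree $N$, using (B.9). Then apply it to each $\zeta_j$ and the whole real ball, with degree $p^2$. For $\|u\|\le\varrho+1$ this gives

$$
|g(u)|\le p^C\mathcal E,\qquad\|\nabla g(u)\|\le p^CN\mathcal E,\qquad\|\nabla\zeta_j(u)\|\le p^C\mathcal E. \tag{B.10}
$$

Fix $u$ with $\|u\|\le\varrho$. Suppose $u(x)$ and $u(x')$ are within $2\delta_1$ of each other and within $3\delta_2$ of $u$. By (B.9) and (B.10),

$$
|(x-x')^\top\zeta(u)|\le p^C(N\delta_1+\delta_2+D)\,\mathcal E\le e^{-cp}\mathcal E. \tag{B.11}
$$

*Step 3. Contraction.* Fix $i\notin I$ and put $E=I\cup\{i\}$. For each $v$ in a large fixed ball, choose a pattern $x(v)$ on $S_1\setminus E$ whose centred sum is within $\delta_1$ of $v$. Put $\Psi(v)=x(v)^\top\zeta(u)$, a bounded function of $v$.

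Let $l\in E$. Compare two full patterns:

- $x(v)$ on $S_1\setminus E$, with only item $l$ of $E$ equal to one;
- $x(v+\alpha_l)$ on $S_1\setminus E$, with all items of $E$ equal to zero.

Complete both by the same pattern on $S_2\setminus E$, chosen to bring their points $u(\cdot)$ within $3\delta_2$ of $u$. Then (B.11) gives

$$
|\Psi(v+\alpha_l)-\Psi(v)-\zeta_l(u)|\le e^{-cp}\mathcal E.
$$

Write $\alpha_i=\sum_{l\in I}a_l\alpha_l$, where $|a_l|\le C$. The points $v_k=k\alpha_i-\sum_l\lfloor ka_l\rfloor\alpha_l$ stay bounded. We pass from $v_k$ to $v_{k+1}$ by one step $\alpha_i$ and at most $C$ steps $\pm\alpha_l$ with $l\in I$. Since $\zeta_l=0$ for $l\in I$,

$$
|\Psi(v_k)-\Psi(v_0)-k\zeta_i(u)|\le Cke^{-cp}\mathcal E.
$$

Divide by $k$ and let $k\to\infty$. After decreasing $c$, we obtain

$$
S(\varrho)\le e^{-cp}\{S(\varrho+2)+2^{-p^2}D+2^{-N}\}.
$$

Iterating a fixed number $m$ of times gives

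$$
S(2)\le e^{-mcp}p^CD+2^{-p^2}D+2^{-N}.
$$

On the other hand, (B.8) shows that $\zeta_j$ increases at rate at least $e^{-Cp}\|\Gamma_j\|$ in the direction of $\Gamma_j$. Also $|\gamma_j|\le|\zeta_j(0)|+p^C\|\Gamma_j\|$. Hence $D\le e^{Cp}S(2)$, with $C$ independent of $m$. Taking $m$ large gives

$$
D\le e^{Cp}2^{-N}.
$$

*Step 4. Location and scale.* By (B.10), $F=\mathcal L_0-\mathcal L_1$ is at most $e^{Cp}2^{-N}$ on the real unit ball. A polynomial of degree $n$ that is bounded by one on that ball is bounded by $(C_d\Lambda)^n$ on the complex ball of radius $\Lambda\ge1$.

Take $\Lambda=Mp+1$ and $n=\lfloor N/(\log p)^2\rfloor$. Since $|F|\le e^{Cp^2}$ on the complex ball of radius $2C_d\Lambda$, the Taylor polynomial of degree $n$ has error at most $e^{Cp^2}(2C_d\Lambda)^{-n}$ on the unit ball. Its error on the ball of radius $\Lambda$ is at most $e^{Cp^2}2^{-n}$. It follows that $|F|\le e^{Cp^2}2^{-n}$ on the complex ball of radius $\Lambda$. By Cauchy's estimates, a bound of the same form holds for its first two derivatives at every $u(x)$.

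For $\phi\in\{z_k,\,z_kz_l\}$, expanding the product in the denominator gives

$$
\mathbb E\phi(Z_0)=\sum_xe^{\beta^\top x}\,\phi(\partial)\mathcal L_0(u(x)),\qquad
\mathbb E\phi(Z')=\sum_xe^{(\beta+\gamma)^\top x}\,\phi(\partial)\mathcal L_1(u(x)+\Gamma^\top x).
$$

These differ by at most $e^{Cp^2}(2^{-n}+D)$. With $\tau z=Hz+\mu$, this bounds $\|\mu\|+\|HH^\top-I_d\|$, and hence $D_p(\theta_0,\theta_1)$. Therefore

$$
\omega_p(\theta_p)\le\exp\{-2^{(1-5\epsilon)p/d}\}.
$$

*Step 5. The lower bound.* Let $n_1,\dots,n_k\in\{-1,0,1\}^p$ be linearly independent. They have a nonzero $k\times k$ minor, which is an integer. Conditioning on the loadings outside this minor gives

$$
\mathbb P\big(\max_i\|A^\top n_i\|\le s\big)\le(Cs^d)^k.
$$

We use this twice, with the Borel–Cantelli lemma.

First take $k=1$ and $s=4^{-p}$. A union bound over $3^p$ vectors shows that the points $A^\top x$ are eventually $4^{-p}$-separated.

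Next take $k=\lceil2/\epsilon\rceil$ and $s=\rho:=2^{-(1+\epsilon)p/d}$. A union bound over $2^{p(k+1)}$ tuples of patterns shows that, eventually, for every $x$ the patterns $x'$ with $\|A^\top(x-x')\|\le\rho$ lie in an affine space of dimension less than $k$. Such a space contains fewer than $2^k$ vertices of the cube.

Let $T_n$ be the Chebyshev polynomial, with $n=\lceil p^3/\rho\rceil$. For each point $a$ of the form $A^\top x$, define

$$
\Pi_a(u)=\frac{T_n\{1+(\rho^2-\|u-a\|^2)/(Mp)^2\}}{T_n\{1+\rho^2/(Mp)^2\}}\prod_{a':\,0<\|a'-a\|\le\rho}\frac{\|u-a'\|^2}{\|a-a'\|^2},
$$

where $a'$ ranges over the same points. Then $\Pi_a(a)=1$, and $\Pi_a$ vanishes at the other points within $\rho$ of $a$.

At the remaining points, the Chebyshev numerator is at most one in absolute value, the denominator is at least $\frac12e^{p^2/M}$, and the product is at most $e^{Cp}$. So $|\Pi_a|\le4^{-p}$ there. The matrix $\{\Pi_a(a')\}$ is therefore diagonally dominant, and any values in $[-1,1]$ are interpolated by a combination of the $\Pi_a$ with coefficients at most $2$.

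This combination has degree at most $N'=2n+2^{k+1}$. The coefficients of $T_n$ have absolute sum at most $3^n$, so its norm $\|\cdot\|_{N'}$ is at most $e^{CN'\log N'}$. The law of large numbers gives the required slack in $\kappa$. Lemma A.6 now yields

$$
\omega_p(\theta_p)\ge\exp\{-2^{(1+2\epsilon)p/d}\}.
$$

Let $\epsilon\downarrow0$ along a sequence. ∎

## Appendix C. Proofs of Technical Lemmas

### C.1 Proof of Lemma A.1

We follow the selection argument of Cui and Xu. With $c_0=\kappa/(2M^2)$, the retained items satisfy $\sum\alpha_j\alpha_j^\top\succeq(\kappa p/2)I_d$. By the Cauchy–Binet formula, some tuple has $\det(A_I)^2\ge(\kappa/2)^d$. Since $\|A_I\|\le\sqrt dM$, this bounds $\sigma_{\min}(A_I)$ from below. Selecting greedily gives disjoint tuples. ∎

### C.2 Proof of Lemma A.2

Put $s=c_1\rho/(2\sqrt d)$ and $\delta=cs/T$. Take $\lfloor c_0p/(10d)\rfloor$ disjoint regular tuples. By the pigeonhole principle, $m\ge cp\delta^{d(d+1)}$ of them have all their parameters within $\delta$ of those of one tuple. Denote that tuple's predictors by $\eta_{(1)},\dots,\eta_{(d)}$.

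Let $\bar X_k$ be the average response of the $k$th members of the $m$ tuples. Put $\hat\eta_k=f^{-1}(\bar X_k)$, interpreted as $\pm\infty$ outside the range of $f$. Define $\hat z$ by $\eta_{(k)}(\hat z)=\hat\eta_k$ for all $k$, and set $\hat z=\infty$ if some $\hat\eta_k$ is infinite.

Suppose all $k$th members have $\eta_j(z)\le t$, where $|t|\le T$. By (A.1), $f(t+s)-f(t)\ge sf'(t)/2$. By (A.2), $sf'(t)/2\le2f(t)\{1-f(t)\}$. Bernstein's inequality for the binomial distribution gives

$$
\mathbb P(\hat\eta_k\ge t+s\mid Z=z)\le\exp(-cms^2J_T). \tag{C.1}
$$

The same bound holds for lower deviations.

Let $\Theta=\max_k|\eta_{(k)}(z)|$. Regularity gives $1+\|z\|\le C(1+\Theta)$. So every $k$th member has its predictor within $C\delta(1+\Theta)$ of $\eta_{(k)}(z)$.

If $\Theta\le T-1$, this distance is at most $s$. Outside events of the form (C.1), $|\hat\eta_k-\eta_{(k)}(z)|\le2s$ for all $k$, and hence $\|\hat z-z\|\le\rho$.

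If $\Theta>T-1$, then $\|z\|>R$. For the maximizing $k$, all members have predictors of one sign and of absolute value at least $T-2$. Outside an event of the form (C.1), $|\hat\eta_k|>M(R+1)$, and hence $\|\hat z\|>R$. ∎

### C.3 Proof of Lemma A.3

The conditional mean of $W_s$ at $z^*+v$ is $w_s(v)=\{I_d+E_s(v)\}v$, where

$$
E_s(v)=A_{I_s}^{-1}\operatorname{diag}\Big\{\frac{g_{t_j}(\alpha_j^\top v)}{\alpha_j^\top v}-1\Big\}_{j\in I_s}A_{I_s}.
$$

For small $c_2$, the norms $\|\cdot\|_\sigma$ of the entries in each row of $E_s$ sum to at most $1/2$. By the Neumann series, the corresponding sums for $(I_d+E_s)^{-1}$ are at most $2$.

Assign each nonconstant monomial of $\phi$ to one of its variables. This writes $\phi=\phi(0)+\sum_k\psi_kv_k$ with $\sum_k\|\psi_k\|_\sigma\le\|\phi\|_\sigma/\sigma$. Substituting $v=(I_d+E_1)^{-1}w_1$ gives

$$
\phi=\phi(0)+\sum_{l=1}^d\phi_l\,w_{1,l},\qquad\sum_l\|\phi_l\|_\sigma\le\frac2\sigma\|\phi\|_\sigma,\qquad\phi_l(0)=\partial_l\phi(0).
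$$

Expand each $\phi_l$ in the same way using $w_2$, and continue through $w_N$. The constant terms define the forms $\Phi_k$, with the stated coefficient bounds. Since $\|w_s(v)\|_\infty\le2\|v\|$, the remainder is at most $(4\|v\|/\sigma)^N\|\phi\|_\sigma$.

Conditional independence gives $\mathbb E\{\Phi_k(W_1,\dots,W_k)\mid Z\}=\Phi_k(w_1,\dots,w_k)$. Finally, $\|W_s\|_\infty\le CK_T/J_T$ by (A.2), which bounds $|\Phi|$. ∎

### C.4 Proof of Lemma A.4

Rescale so that $u=0$ and $s=2$. The Taylor polynomial $P$ of degree $N$ satisfies $|F-P|\le B2^{-N}$ on the unit ball. Put $V(v)=P(v)(1-\|v\|^2)^N$, and let $\|V\|_\infty$ be its maximum modulus on the real unit ball. Bernstein's inequality along chords gives $\|\nabla V(v)\|\le CN\|V\|_\infty$ for $\|v\|\le7/8$.

If the maximum is attained at a point of norm at least $3/4$, then $\|V\|_\infty\le2B(7/16)^N$. Otherwise, compare with a point of $\mathcal S$ within $\delta$ of the maximizer:

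$$
\|V\|_\infty\le\sup_{v\in\mathcal S,\ \|v\|\le1}|F(v)|+B2^{-N}+CN\delta\|V\|_\infty.
$$

The last term can be absorbed into the left side. The lemma follows because $F(0)=V(0)$ and $\nabla F(0)=\nabla V(0)$. ∎

### C.5 Proof of Lemma A.5

Put $\delta=2^{-(1-\epsilon)n/d}$, $k=\lceil2\log_2n\rceil$ and $m=n-k$. Let $\mu$ be the law of the centred sum of the first $m$ loadings under a uniform pattern. Then

$$
\hat\mu(\xi)=\prod_{j\le m}\cos(\alpha_j^\top\xi/2),\qquad\mathbb E\hat\mu(\xi)^2=\Big\{\frac{1+\chi(\xi)}2\Big\}^m,\qquad\chi(\xi)=\mathbb E\cos(\alpha^\top\xi).
$$

Since $\alpha$ has a density, $\chi(\xi)\le1-c\min(1,\|\xi\|^2)$, and $\chi(\xi)\to0$ at infinity.

Let $F$ be the convolution of $\mu$ with a fixed smooth even probability density, rescaled to have support in the ball of radius $\delta/2$. Split $F=F_{\rm lo}+F_{\rm hi}$ at the frequency $\|\xi\|=n^{-1/2}\log n$. For $\|\xi\|\ge C$ we have $(1+\chi)/2\le2^{-1+\epsilon/2}$. Plancherel's theorem therefore gives

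$$
\mathbb E\|F_{\rm hi}\|_{L^2}^2\le Ce^{-c(\log n)^2}+C\delta^{-d}2^{-(1-\epsilon/2)m}\le e^{-c'(\log n)^2}.
$$

For $\|v\|\le n^{1/3}$, every factor in the cosine integral for $F_{\rm lo}(v)$ is positive. The frequencies $\|\xi\|\le n^{-1/2}$ alone give $F_{\rm lo}(v)\ge cn^{-d/2}$.

Let $\mathcal U_0$ be the set of points of this ball at distance more than $\delta/2$ from all the sums. There $F=0$, so $|\mathcal U_0|\le Cn^d\|F_{\rm hi}\|_{L^2}^2$. Thus $|\mathcal U_0|\le e^{-c(\log n)^2}$, except with probability $e^{-c(\log n)^2}$.

Add the remaining loadings one at a time, shrinking the radius of the ball by $M$ at each step. A point $v$ remains uncovered after adding $\alpha$ only if both $v\pm\alpha/2$ were uncovered. The density of $\alpha$ is bounded, so

$$
\mathbb E(|\mathcal U_{l+1}|\mid\mathcal U_l)\le C|\mathcal U_l|^2.
$$

Hence $|\mathcal U_{l+1}|\le|\mathcal U_l|^{3/2}$, except with probability $C|\mathcal U_l|^{1/2}$. After $k$ steps, $|\mathcal U_k|\le\exp(-n^{1.1})$, which is less than the volume of a ball of radius $\delta/2$. Every point of norm at most $n^{1/4}$ is therefore within $\delta$ of a sum. ∎

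### C.6 Proof of Lemma A.6

Let $G$ have independent coordinates. Each is a random sign with probability $1-w$ and is uniform on $[-\sqrt3,\sqrt3]$ with probability $w$. Fix $w>0$ so small that $\mathbb Ee^{\nu\|Z\|^2}<L$.

Put $\mathsf m=G/\prod_j(1+e^{\eta_j})$, and write $\hat{\mathsf m}(u)=\int e^{u^\top z}d\mathsf m(z)$ for its Laplace transform. Then

$$
P_{\theta,G}(x)=e^{\beta^\top x}\,\hat{\mathsf m}(A^\top x).
$$

In particular, $\hat{\mathsf m}(A^\top x)\le e^{Mp}$. Also, $\mathsf m$ dominates $e^{-Cp}$ times Lebesgue measure on $[-1,1]^d$.

Let $\varphi$ be the density of a vector whose coordinates are independent sums of $N+1$ independent uniform variables on $[-1/(N+1),1/(N+1)]$. It is supported in $[-1,1]^d$. It satisfies $\|\partial^a\varphi\|_\infty\le(N+1)^{|a|+d}$ for $|a|\le N$, and $\hat\varphi\ge1$ on $\mathbb R^d$.

Choose $\Pi$ to take the values $x_1e^{-Mp}\hat{\mathsf m}(A^\top x)/\hat\varphi(A^\top x)$ at the points $A^\top x$. Put $\psi=e^{Mp}\Pi(-\partial)\varphi$. Then

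$$
\hat\psi(A^\top x)=x_1\hat{\mathsf m}(A^\top x),\qquad\|\psi\|_\infty\le Ce^{Mp}N^d\Lambda.
$$

Take $\varepsilon=e^{-C'p}N^{-d}\Lambda^{-1}$ with $C'$ large. The measure $\mathsf m'=\mathsf m+(e^{-\varepsilon}-1)\psi\,dz$ is nonnegative, and

$$
\hat{\mathsf m}'(A^\top x)=e^{-\varepsilon x_1}\hat{\mathsf m}(A^\top x).
$$

Let $\theta'=(A,\beta+\varepsilon e_1)$ and $G'=\prod_j(1+e^{\eta_j'})\,\mathsf m'$. Every pattern has the same probability under $(\theta',G')$ as under $(\theta,G)$. Summing over patterns shows that $G'$ is a probability measure. It is supported in the same cube as $G$ and is within $o(1)$ of $G$ in total variation.

Standardizing $G'$ therefore takes an affine map within $o(1)$ of the identity. The resulting pair $(\tilde\theta,\tilde G)$ lies in $\mathcal M_p$, with

$$
\tilde\alpha_j=H^\top\alpha_j,\qquad\tilde\beta_j=\beta_j+\alpha_j^\top\mu+\varepsilon1\{j=1\}.
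$$

Choose a regular tuple $I$ not containing item 1, and write $\alpha_1=\sum_{l\in I}a_l\alpha_l$ with $|a_l|\le C$. For every $\mu'$, the differences $\Delta_j=\tilde\beta_j-\beta_j-\alpha_j^\top\mu'$ satisfy

$$
\Delta_1-\sum_{l\in I}a_l\Delta_l=\varepsilon.
$$

Hence both $D_p(\theta,\tilde\theta)$ and $\bar D_p(\theta,\tilde\theta)$ are at least $c\varepsilon$. ∎
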